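\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf A Short Proof of Large-Data Stability in the Inflow Problem for the One-dimensional Compressible Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the inflow problem for a viscous barotropic gas on the half line. Fan, Liu, Wang and Zhao proved that boundary layers and supersonic rarefaction waves are stable under certain large perturbations, which are tied to a small parameter by systems of inequalities. We give a short proof of their three theorems. The point is that the basic energy bounds the density from above and below before any derivative has been estimated. The boundary term produced by the inflow can then be handled by the linear Gronwall inequality. For increasing boundary layers and for rarefaction waves, the proof needs no restriction on the size of the $H^1$ perturbation or on the strength of the wave.

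\bigbreak
\noindent{\bf Keywords}: Compressible Navier-Stokes equations; Inflow problem; Boundary layer solution; Rarefaction wave; Large data; Pointwise density bounds.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the long-time dynamics of a viscous gas injected into $\R_+=(0,\infty)$. Its density $\rho$ and velocity $u$ obey
\begin{equation}\label{Euler}
\begin{cases}
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+\rho^\gamma)_x=\mu u_{xx},\\
(\rho,u)(t,0)=(\rho_-,u_-),\qquad (\rho,u)(t,\infty)=(\rho_+,u_+),
\end{cases}
\end{equation}
with constants $\gamma\ge1$ and $\mu,\rho_\pm,u_->0$. Put
\[
v=1/\rho,\qquad v_\pm=1/\rho_\pm,\qquad p(v)=v^{-\gamma},\qquad \sigma=u_-/v_->0 .
\]
From now on $x$ is the Lagrangian mass coordinate, in which the gas occupies $x>-\sigma t$. With $\xi=x+\sigma t$ and the material derivative $D=\partial_t+\sigma\partial_\xi$, the problem reads (see \cite{MN01})
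\begin{equation}\label{NS}
\begin{cases}
Dv=u_\xi,\qquad Du+p(v)_\xi=\mu\,(u_\xi/v)_\xi,\qquad \xi>0,\ t>0,\\
(v,u)(t,0)=(v_-,u_-),\qquad (v,u)(0,\xi)=(v_0,u_0)(\xi).
\end{cases}
\end{equation}
The lines $\xi-\sigma t=\mathrm{const}$ are the \emph{particle paths}.

Let $\lambda_i(v)=(-1)^i\sqrt{-p'(v)}$ for $i=1,2$, and define $v_*$ by $p'(v_*)=-\sigma^2$. The state $(v_-,u_-)$ is \emph{subsonic} if $\sigma<\lambda_2(v_-)$, that is, if $v_-<v_*$. It is \emph{supersonic} if $\sigma>\lambda_2(v_-)$. The wave curves issuing from it are
\begin{gather*}
BL_+=\{(v,\sigma v):v_-<v\le v_*\},\qquad BL_-=\{(v,\sigma v):0<v<v_-\},\\
R_i=\Big\{(v,u):v>0,\ u=u_--\int_{v_-}^v\lambda_i(s)\dd s>u_-\Big\}.
\end{gather*}

Matsumura \cite{M01} classified the asymptotic states to be expected on the half line. The following results are the most relevant here.
\begin{itemize}
\item When no gas enters, stability under large perturbations was proved by Matsumura and Nishihara \cite{MN00} for rarefaction waves at an impermeable wall, and by Huang and Qin \cite{HQ} for the outflow problem.
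\item For the inflow problem with small perturbations, see Matsumura and Nishihara \cite{MN01} on boundary layers, Shi \cite{Shi} on supersonic rarefaction waves, and \cite{HKKKO,HMS} on patterns containing a shock.
\item Fan, Liu, Wang and Zhao \cite{FLWZ} allowed large oscillations of the density in the inflow problem. They assume small initial energy for boundary layers, and large $u_-$ for rarefaction waves. There are related results for shocks \cite{BFHZ} and for heat-conducting gases \cite{HW}.
\end{itemize}

Our aim is a simpler proof of Theorems 1--3 of \cite{FLWZ}. They concern two configurations.
\begin{description}
\item[Case I:] $(v_-,u_-)$ is subsonic and $(v_+,u_+)\in BL_+\cup BL_-$. The limit is a boundary layer.
\item[Case II:] $(v_-,u_-)$ is supersonic and $(v_+,u_+)\in R_1\cup R_2$. The limit is a rarefaction wave.
\end{description}
Each of Theorems 1--3 below contains the theorem of \cite{FLWZ} with the same number. The only result on \eqref{NS} that we quote is local existence, which is also quoted in \cite{FLWZ}.

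Section 2 constructs the profiles, states the theorems, and describes the method and its sources. Section 3 treats Case I. Section 4 adds the one further estimate needed in Case II.

\medskip
\noindent\emph{Notations.} The norms of $L^2(\R_+)$, $H^1(\R_+)$ and $L^\infty(\R_+)$ are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$. An integral without limits is taken over $\xi\in\R_+$. Constants $C$ may change from line to line and never depend on time. We often use
\begin{equation}\label{Sob}
\|f\|_\infty^2\le2\|f\|\,\|f_\xi\|,\qquad f\in H^1(\R_+).
\end{equation}

\section{Preliminaries and Main Results}

\subsection{Boundary Layer Solution}

For any profile $(V,U)$ we write $a=U_\xi/V$. In Case I the boundary layer is the stationary solution of \eqref{NS} joining $(v_-,u_-)$ to $(v_+,u_+)$, and its strength is $\delta=|u_+-u_-|$. One integration gives
\begin{equation}\label{BL}
U=\sigma V,\qquad \mu a=\mu\sigma\frac{V_\xi}{V}=h(V):=\sigma^2(V-v_+)+p(V)-p(v_+),\qquad V(0)=v_- .
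\end{equation}

\begin{Lemma}\label{lem:BL}
The solution $V$ of \eqref{BL} tends monotonically to $v_+$, with $V-v_+\in H^2$ and $|V_\xi|+|a_\xi|\le C|a|$. Moreover:
\begin{itemize}
\item[(i)] if $v_-<v_+\le v_*$, then $0\le\mu a\le p(V)$;
\item[(ii)] if $v_-/2\le v_+<v_-$, then $|a|\le C\delta e^{-\nu\xi}$, with $C,\nu>0$ independent of $v_+$.
\end{itemize}
\end{Lemma}

\begin{proof}
The function $h$ is strictly decreasing on $(0,v_*]$ and vanishes at $v_+$. This gives the monotone convergence and (i). From \eqref{BL} and its derivative, $|V_\xi|+|V_{\xi\xi}|+|a_\xi|\le C|a|$ and $a\in L^1\cap L^\infty$. Since $h''>0$, the zero of $h$ at $v_+$ has order at most two, so $(V-v_+)^2\le C|a|$. Hence $V-v_+\in H^2$. In (ii) we have $-C\le h'\le h'(v_-)<0$ on $[v_+,v_-]$. Thus $V_\xi\le-\nu(V-v_+)$ and $|a|\le C(V-v_+)\le C\delta e^{-\nu\xi}$.
\end{proof}

In both Case I and Case II, we call the data \emph{admissible} if
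\[
(v_0-v_+,u_0-u_+)\in H^1,\qquad \inf v_0>0,\qquad (v_0,u_0)(0)=(v_-,u_-).
\]
A \emph{solution} of \eqref{NS} on $[0,T]$ is required to satisfy
\[
(v-v_+,u-u_+)\in C([0,T];H^1),\qquad u_\xi\in L^2(0,T;H^1),\qquad \inf v>0 .
\]
We use the standard local existence theorem in the following form.

\begin{Lemma}[see \cite{MN01,Shi}]\label{lem:local}
For admissible data, \eqref{NS} has a unique solution on some interval $[0,t_0]$. The time $t_0>0$ depends on the initial data only through upper bounds for $\|(v_0-v_+,u_0-u_+)\|_1$ and $\|1/v_0\|_\infty$.
\end{Lemma}

The perturbation is $(\phi,\psi)=(v-V,u-U)$, with initial value $(\phi_0,\psi_0)$. Thus the data are admissible exactly when $(\phi_0,\psi_0)\in H_0^1$ and $\inf v_0>0$. The energy of the perturbation is
\[
E(t)=\int\Big(\Phi+\frac{\psi^2}2\Big),\qquad \Phi=\int_V^v\big(p(V)-p(s)\big)\dd s .
\]

\begin{Theorem}\label{T1}
Let $(v_-,u_-)$ be subsonic and $(v_+,u_+)\in BL_+$. For all admissible data, \eqref{NS} has a unique global solution, and
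\begin{equation}\label{concl}
(\phi,\psi)\in C([0,\infty);H_0^1),\qquad \lim_{t\to\infty}\|(\phi,\psi)(t)\|_\infty=0 .
\end{equation}
Moreover, $v$, $1/v$ and $\|(\phi,\psi)(t)\|_1$ are bounded uniformly in time.
\end{Theorem}

\begin{Remark}
Theorem 1 of \cite{FLWZ} gives \eqref{concl} under the additional hypotheses
\begin{equation}\label{old}
\|(\phi_0,\psi_0)\|\le C\epsilon^\alpha,\qquad \|(\phi_{0\xi},\psi_{0\xi})\|\le C(\epsilon^{-\beta}+1),\qquad C^{-1}\epsilon^l\le v_0\le C\epsilon^{-l}.
\end{equation}
There $\epsilon$ is small, and $(\alpha,\beta,l)$ satisfies a system of inequalities which forces $\alpha>0$.
\end{Remark}

\begin{Theorem}\label{T2}
Let $(v_-,u_-)$ be subsonic and $N\ge1$. There is $\kappa>0$, depending only on $N,v_-,u_-,\mu,\gamma$, with the following property. If $(v_+,u_+)\in BL_-$, the data are admissible, and for some $K\ge1$
\[
E(0)+\|\phi_0\|^2\le N,\qquad K^{-1}\le v_0\le K,\qquad \delta K^{\gamma+3}\le\kappa,
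\]
then the conclusions of Theorem \ref{T1} hold.
\end{Theorem}

\begin{Remark}
Theorem 2 of \cite{FLWZ} assumes \eqref{old} with $\epsilon=\delta$ small. Its conditions on the exponents include
\[
l\ge0,\qquad 2\alpha>(\gamma+2)l,\qquad \gamma l<\alpha+\beta<\tfrac12-\tfrac{\gamma+5}2\,l .
\]
Take $K=C\delta^{-l}$. By Taylor's formula, $E(0)+\|\phi_0\|^2\le C\delta^{2\alpha-(\gamma+1)l}\le C$ for $\delta\le1$. Also $(3\gamma+5)l<1$, so $\delta K^{\gamma+3}\to0$ as $\delta\to0$. Hence that theorem follows from Theorem \ref{T2}.
\end{Remark}

\subsection{Rarefaction Wave}

Let $(v_-,u_-)$ be supersonic and $(v_+,u_+)\in R_i$. Then $w_\pm=\lambda_i(v_\pm)$ satisfy $-\sigma<w_-<w_+$. We smooth the wave as in \cite{FLWZ,HQ}. Fix $q\ge10$ and $\epsilon>0$, and put
\[
w_0(y)=w_-+\frac{w_+-w_-}{\Gamma(q+1)}\int_0^{\epsilon\max\{y,0\}}s^qe^{-s}\dd s,\qquad g=w_0'\ge0 .
\]
The relation $w(t,y+tw_0(y))=w_0(y)$ defines a classical solution of $w_t+ww_x=0$. Set
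\begin{equation}\label{RW}
V(t,\xi)=\lambda_i^{-1}\big(w(t,\xi-\sigma t)\big),\qquad U=u_--\int_{v_-}^V\lambda_i(s)\dd s .
\end{equation}
The rarefaction wave $(v^r,u^r)(x/t)$ itself is given by the same formulas with $w$ replaced by $w^r(x/t)$, the point of $[w_-,w_+]$ nearest to $x/t$.

\begin{Lemma}\label{lem:RW}
The profile \eqref{RW} satisfies $(V-v_+,U-u_+)\in C([0,\infty);H^2)$ and
\[
DV=U_\xi,\qquad DU+p(V)_\xi=0,\qquad (V,U)(t,0)=(v_-,u_-).
\]
There is $\epsilon_0>0$, depending only on $v_\pm,\mu,\gamma,q$, such that for $\epsilon\le\epsilon_0$
\[
0\le\mu a\le p(V),\qquad |V_\xi|\le Ca,\qquad \int|a_\xi|\le\frac C{1+t},\qquad \int_0^\infty\|a_\xi\|^2\dd t<\infty .
\]
Finally, $(V,U)-(v^r,u^r)\to0$ uniformly as $t\to\infty$.
\end{Lemma}

\begin{proof}
The equations follow from $w_t+ww_x=0$ and $w^2=-p'(V)$. The boundary condition holds because $w=w_-$ for $x\le w_-t$. The functions $w-w_+$, $w_x$, $w_{xx}$ are continuous and decay exponentially as $x\to\infty$, locally uniformly in $t$. This gives the regularity.

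Since $w^2=\gamma V^{-\gamma-1}$, at $x=y+tw_0(y)$ we have
\[
a=-\frac{wV_\xi}V=\frac{2w_x}{\gamma+1},\qquad w_x=\frac{g(y)}{1+tg(y)},\qquad w_{xx}=\frac{g'(y)}{(1+tg(y))^3}.
\]
So $0\le w_x\le\min\{C\epsilon,1/t\}$, and the first two bounds follow. Like $g$, the function $w_x$ first increases and then decreases. Hence $\int_\R|w_{xx}|\dd x=2\max w_x\le C/(1+t)$. Also
\[
\int_0^\infty\!\!\int_\R w_{xx}^2\dd x\dd t=\int_0^\infty\!\!\int_0^\infty\frac{(g')^2}{(1+tg)^5}\dd t\dd y=\int_0^\infty\frac{(g')^2}{4g}\dd y<\infty .
\]
Lastly, $|w-w^r|$ vanishes for $y\le0$ and is at most $\min\{y/t,\,w_+-w_0(y)\}$ for $y>0$. This tends to zero uniformly in $y$.
\end{proof}

\begin{Theorem}\label{T3}
Let $(v_-,u_-)$ be supersonic and $(v_+,u_+)\in R_1\cup R_2$. Let $(V,U)$ be given by \eqref{RW} with $\epsilon\le\epsilon_0$. Then the conclusions of Theorem \ref{T1} hold for all admissible data. In particular, $(v,u)-(v^r,u^r)\to0$ uniformly as $t\to\infty$.
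\end{Theorem}

\begin{Remark}
Theorem 3 of \cite{FLWZ} also requires $u_-\ge C\epsilon^{-l_0}$ with $l_0>0$, and bounds the data by powers of $\epsilon$. Its profile is built from $w(1+t,x)$. We omit this time shift so that the boundary value is attained exactly for all $t\ge0$. The two profiles differ by an element of $C([0,\infty);H^1)$ which tends to zero uniformly, because $|w_t|\le C/(1+t)$. So the solution converges to either one.
\end{Remark}

\subsection{Main Difficulties and Ideas}

Kanel's method \cite{Kanel} bounds $v$ by means of the energy and the $L^2$ norm of $z=\partial_\xi\ln(v/V)$. With inflow, the estimate of $z$ contains the trace $\psi_\xi^2(t,0)$ with the unfavorable sign. Controlling this trace requires $\psi_{\xi\xi}$, and controlling $\psi_{\xi\xi}$ requires bounds for $v$ and $z$. In \cite{FLWZ} this circle is closed by tracking powers of $\sup v$ and $\sup 1/v$ through all the estimates and balancing them against a small parameter. We avoid the circle.
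\begin{itemize}
\item We bound $v$ by the energy alone (Lemma \ref{lem:v}), by averaging the momentum equation over the unit mass of gas to the right of a particle. This gas moves away from the boundary, so no trace appears.
\item Once $v$ is bounded, the trace makes $\|z\|^2$ at most of order $Y^{1/2}$, where $Y=1+\int_0^t\|\psi_{\xi\xi}\|^2\dd\tau$. The worst nonlinear term, $\|z\|^4\|\psi_\xi\|^2$, is therefore linear in $Y$ with an integrable coefficient (Lemma \ref{lem:H1}).
\item For a decreasing layer, the bad term in the energy identity is controlled by the mass equation with an exponential weight, again without $z$.
\end{itemize}
As a result we need no system of exponents, no Kanel' functional and no nonlinear absorption lemma. The proofs of Theorems \ref{T1} and \ref{T3} involve no bootstrap assumption.

The tools have a history. Lemma \ref{lem:E} is the energy computation of \cite{FLWZ,MN01}. The two multipliers in Lemma \ref{lem:H1} and the interpolation of the trace are also used there, and the variable $z$ comes from \cite{Kanel,MN92}. Integrating the momentum equation to get a formula for $v$ is due to Kazhikhov and Shelukhin \cite{KS}. Jiang \cite{Jiang} localized that formula, and Wan, Wang and Zhao \cite{WWZ} adapted his argument to the outflow problem for a heat-conducting gas. The comparison argument along particle paths is that of Zlotnik's lemma \cite{Zlotnik}. Recently Wu and Yuan \cite{WY}, studying shocks on the whole line, used flux balances on unit intervals to bound $v$ from above, and an effective-velocity estimate to bound it from below. Exponential weights for transport equations are classical. Our contribution is to combine these tools so that the estimates for the inflow problem decouple.

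\section{Stability of the Boundary Layer Solution}

\subsection{Proof of Theorem 1}

So that the three lemmas below can be reused, we list what they need from the profile. The functions $V$ and $U$ lie between their end values, $(V-v_+,U-u_+)\in C([0,\infty);H^2)$, and
\begin{equation}\label{P}
\begin{gathered}
DV=U_\xi,\qquad DU+p(V)_\xi=\mu a_\xi-S,\qquad (V,U)(t,0)=(v_-,u_-),\\
\mu|a|\le p(V),\qquad |V_\xi|\le C|a|,\qquad |a_\xi|\le C(|a|+|S|),\qquad \int_0^\infty\|S\|^2\dd t<\infty .
\end{gathered}
\end{equation}
For boundary layers $S=0$. Let $(v,u)$ be a solution on $[0,T]$, and put
\[
\omega=D\ln\frac vV=\frac{\psi_\xi-a\phi}v,\qquad z=\partial_\xi\ln\frac vV,\qquad \G(t)=\frac\mu2\int\frac{\psi_\xi^2+a^2\phi^2}v .
\]
Subtracting \eqref{P} from \eqref{NS} gives
\begin{equation}\label{pert}
D\phi=\psi_\xi,\qquad D\psi=\big(\mu\omega-p(v)+p(V)\big)_\xi+S,\qquad (\phi,\psi)(t,0)=(0,0).
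\end{equation}

\begin{Lemma}\label{lem:E}
Let $Q=p(v)-p(V)-p'(V)\phi$. For almost every $t$,
\begin{equation}\label{energy}
E'+\G\le\int(|a|-a)VQ+\int S\psi .
\end{equation}
\end{Lemma}

\begin{proof}
We have $D\Phi=(p(V)-p(v))\psi_\xi-aVQ$. Add $\psi$ times the second equation of \eqref{pert} and integrate:
\[
E'+\int\Big(\mu\,\frac{\psi_\xi^2-a\phi\psi_\xi}v+aVQ\Big)=\int S\psi .
\]
With $X=V/v$, Bernoulli's inequality gives
\[
\frac Q{p(V)}=X^\gamma-1+\gamma\Big(\frac1X-1\Big)\ge\gamma\Big(X+\frac1X-2\Big)=\frac{\gamma\phi^2}{vV}.
\]
Since $\mu|a|\le p(V)$, it follows that $|a|VQ\ge\mu a^2\phi^2/v$. Now use $a\phi\psi_\xi\le\frac12(\psi_\xi^2+a^2\phi^2)$.
\end{proof}

The next lemma is the main step.

\begin{Lemma}\label{lem:v}
If $E\le N$ on $[0,T]$ and $K^{-1}\le v_0\le K$, then
\[
(BK)^{-1}\le v\le BK\qquad\text{on }[0,T]\times\R_+ .
\]
Here $B=B(N)\ge1$ depends only on $N,\mu,\gamma$ and upper bounds for $V$, $1/V$, $|U|$.
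\end{Lemma}

\begin{proof}
Write $\av f(t,\xi)=\int_0^1f(t,\xi+y)\dd y$. From
\[
\Phi=V^{1-\gamma}\int_1^{v/V}(1-s^{-\gamma})\dd s\ge V^{1-\gamma}\Big(\frac vV-1-\ln\frac vV\Big)
\]
we get
\begin{equation}\label{coercive}
v+|\ln v|\le C(1+\Phi).
\end{equation}
Hence $\av{1+|\ln v|+|u|/\mu}\le A$ for a constant $A=A(N)\ge1$.

The momentum equation says $Du=F_\xi$, where $F=\mu D\ln v-p(v)$. Integrating by parts,
\[
D\int_0^1(1-y)\,u(t,\xi+y)\dd y=\av F-F .
\]
This can be rewritten as
\begin{equation}\label{key}
\mu D(\ln v-b)=p(v)-\av{p(v)},\qquad b=\av{\ln v}-\frac1\mu\int_0^1(1-y)\,u(t,\xi+y)\dd y,
\end{equation}
and $|b|\le A$. Both $\ln v-b$ and $p(v)-\av{p(v)}$ are continuous, so \eqref{key} holds classically along every particle path.

We claim that if $p(\overline v)\le\av{p(v)}\le p(\underline v)$ on $[0,T]\times\R_+$ for positive constants $\underline v,\overline v$, then
\begin{equation}\label{barrier}
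e^{-2A}\min\{K^{-1},\underline v\}\le v\le e^{2A}\max\{K,\overline v\}.
\end{equation}
Every particle path starts on $t=0$ or on $\xi=0$. There $K^{-1}\le v\le K$, because $v_-=v_0(0)$. Suppose that $v>\max\{K,\overline v\}$ at time $t_2$ on some path, and let $t_1$ be the last earlier time at which equality holds. By \eqref{key}, $\ln v-b$ does not increase on $[t_1,t_2]$. So $\ln v$ gains at most $2A$ between $t_1$ and $t_2$. This proves the upper bound in \eqref{barrier}, and the lower bound is symmetric.

By Jensen's inequality, $\av{p(v)}\ge e^{-\gamma\av{\ln v}}\ge p(e^A)$. So we may take $\overline v=e^A$. To choose $\underline v$, let $m=\max\{1,\sup1/v\}<\infty$, the supremum being over $[0,T]\times\R_+$. The function $s\mapsto s^\gamma/(1+|\ln s|)$ is increasing on $(0,\infty)$. Therefore
\[
\av{p(v)}\le\frac{m^\gamma}{1+\ln m}\,\av{1+|\ln v|}\le(\theta m)^\gamma,\qquad \theta=\Big(\frac A{1+\ln m}\Big)^{1/\gamma},
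\]
and we may take $\underline v=1/(\theta m)$.

Now \eqref{barrier} gives $v\le e^{3A}K$ and $m\le e^{2A}\max\{K,\theta m\}$. Thus either $m\le e^{2A}K$, or $\theta\ge e^{-2A}$, in which case $\ln m\le Ae^{2\gamma A}$. The lemma follows with $B=\exp(Ae^{2\gamma A})$.
\end{proof}

\begin{Lemma}\label{lem:H1}
Suppose that $M^{-1}\le v\le M$ and $E(t)+\int_0^t\G\dd\tau\le N$ on $[0,T]$. Then
\[
\|(\phi,\psi)(t)\|_1^2+\|z(t)\|^2+\int_0^t\|(z,\psi_\xi,\psi_{\xi\xi})\|^2\dd\tau\le C\qquad(0\le t\le T),
\]
where $C$ depends on $M$, $N$, $\|(\phi_0,\psi_0)\|_1$ and the profile, but not on $T$.
\end{Lemma}

\begin{proof}
Put $k=|\psi_\xi|+|a\phi|+|S|$ and $Y(t)=1+\int_0^t\|\psi_{\xi\xi}\|^2\dd\tau$. The hypotheses give
\[
\|\phi\|_\infty+\|(\phi,\psi)\|\le C,\qquad \int_0^T\|k\|^2\dd t\le C .
\]
Since $v_\xi/v=z+V_\xi/V$, we have $\phi_\xi=vz+V_\xi\phi/V$ and
\begin{equation}\label{zsys}
Dz=\omega_\xi,\qquad D\psi=\mu\omega_\xi+\gamma p(v)z+r,\qquad r=S+\gamma\big(p(v)-p(V)\big)\frac{V_\xi}V .
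\end{equation}
By \eqref{P}, $|\omega|+|r|\le Ck$.

\emph{Estimate of $z$.} Since $\ln(v/V)$ vanishes on the boundary,
\[
\ln\frac vV(t,\xi)=\int_{t-\xi/\sigma}^t\omega\big(\tau,\xi-\sigma(t-\tau)\big)\dd\tau\qquad(\xi<\sigma t).
\]
As $\omega\in L^2(0,T;H^1)$, we may differentiate in $\xi$. This shows that $z$ enters the domain with the value $z(t,0)=\omega(t,0)/\sigma=\psi_\xi(t,0)/u_-$. By \eqref{zsys}, $z$ and $\psi$ are absolutely continuous along almost every particle path, and
\[
D\Big(\frac\mu2z^2-\psi z\Big)+\gamma p(v)z^2=-\psi\omega_\xi-rz .
\]
Integrating, we find that $Z(t)=\int(\frac\mu2z^2-\psi z)$ satisfies
\begin{equation}\label{Z}
Z'+\gamma\int p(v)z^2=\frac{\mu\sigma}{2u_-^2}\,\psi_\xi^2(t,0)+\int(\psi_\xi\omega-rz).
\end{equation}
By \eqref{Sob} and the Cauchy-Schwarz inequality, $\int_0^t\psi_\xi^2(\tau,0)\dd\tau\le CY(t)^{1/2}$. Since $Z\ge\frac\mu4\|z\|^2-C$, it follows that
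\begin{equation}\label{zY}
\|z(t)\|^2+\int_0^t\|z\|^2\dd\tau\le CY(t)^{1/2}.
\end{equation}

\emph{Estimate of $\psi_\xi$.} Insert
\[
\omega_\xi=\frac{\psi_{\xi\xi}-a_\xi\phi-a\phi_\xi}v-\omega\Big(z+\frac{V_\xi}V\Big)
\]
into \eqref{zsys} and use \eqref{P}. This gives
\[
\psi_t-\frac\mu v\,\psi_{\xi\xi}=f,\qquad |f|\le C\big(k+|z|+|z\psi_\xi|\big).
\]
In particular $\psi_t\in L^2(0,T;L^2)$. As $\psi\in L^2(0,T;H^2\cap H^1_0)$, we may multiply by $-\psi_{\xi\xi}$ to get
\begin{equation}\label{psi}
\frac12\frac{\mathrm d}{\mathrm dt}\|\psi_\xi\|^2+\mu\int\frac{\psi_{\xi\xi}^2}v=-\int f\psi_{\xi\xi}.
\end{equation}
By \eqref{Sob} and \eqref{zY}, $\|z\psi_\xi\|^2\le CY^{1/2}\|\psi_\xi\|\,\|\psi_{\xi\xi}\|$. Hence, by \eqref{zY} and Young's inequality,
\begin{align*}
\|\psi_\xi(t)\|^2+Y(t)\le C+C\int_0^t\|f\|^2\dd\tau
&\le CY(t)^{1/2}+C\int_0^tY^{1/2}\|\psi_\xi\|\,\|\psi_{\xi\xi}\|\dd\tau\\
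&\le\frac12Y(t)+C+C\int_0^t\|\psi_\xi\|^2\,Y\dd\tau .
\end{align*}
Since $\int_0^T\|\psi_\xi\|^2\dd t\le C$, Gronwall's inequality bounds $Y$ and $\|\psi_\xi\|$. Then \eqref{zY} bounds $z$, and with it $\phi_\xi$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By Lemma \ref{lem:BL}, \eqref{P} holds with $S=0$ and $a\ge0$. So Lemma \ref{lem:E} gives $E(t)+\int_0^t\G\dd\tau\le E(0)$. In particular, on the maximal interval of existence $[0,T_*)$,
\begin{equation}\label{bounded}
\sup_{t<T_*}\Big(E(t)+\int_0^t\G\dd\tau\Big)<\infty .
\end{equation}
The rest of the proof uses only \eqref{P} and \eqref{bounded}.

Lemma \ref{lem:v} bounds $v$ and $1/v$ on $[0,T_*)$, and then Lemma \ref{lem:H1} bounds $\|(\phi,\psi)\|_1$. By Lemma \ref{lem:local}, $T_*=\infty$.

By Lemma \ref{lem:H1}, \eqref{Z} and \eqref{psi}, the derivatives of $Z$ and $\|\psi_\xi\|^2$ are integrable on $(0,\infty)$. So both functions have limits as $t\to\infty$. The limit of $\|\psi_\xi\|^2$ is zero, because this function is integrable. Consequently
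\[
\int\psi z=-\int\psi_\xi\ln\frac vV\to0 .
\]
Thus the integrable function $\|z\|^2$ also has a limit, which must be zero. Applying \eqref{Sob} to $\psi$ and to $\ln(v/V)$ gives \eqref{concl}.
\end{proof}

\subsection{Proof of Theorem 2}

It suffices to verify \eqref{P} and \eqref{bounded}. Since $\delta\le\kappa$, Lemma \ref{lem:BL} shows that for small $\kappa$ we have $v_+\ge v_-/2$ and \eqref{P} holds with $S=0$. The constant $B$ of Lemma \ref{lem:v} can then be chosen independently of $\delta$. Below, $C$ and $C_1$ depend only on $v_-,u_-,\mu,\gamma$.

Multiply $D\phi=\psi_\xi$ by $2e^{-\nu\xi}\phi$ and use $\phi(t,0)=0$:
\[
\frac{\mathrm d}{\mathrm dt}\int e^{-\nu\xi}\phi^2+\nu\sigma\int e^{-\nu\xi}\phi^2=2\int e^{-\nu\xi}\phi\psi_\xi\le\frac{\nu\sigma}2\int e^{-\nu\xi}\phi^2+C\|\psi_\xi\|^2 .
\]
Therefore
\begin{equation}\label{weight}
\int_0^t\!\!\int e^{-\nu\xi}\phi^2\le C\|\phi_0\|^2+C\int_0^t\|\psi_\xi\|^2\dd\tau .
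\end{equation}

Put $M=2K\,B(2N)$ and suppose that $M^{-1}\le v\le M$ on $[0,T]$. Then $\|\psi_\xi\|^2\le CM\G$, and $Q\le CM^{\gamma+2}\phi^2$ by Taylor's formula. From \eqref{energy}, Lemma \ref{lem:BL}(ii) and \eqref{weight},
\[
E(t)+\int_0^t\G\dd\tau\le N+C_1\delta M^{\gamma+3}\Big(N+\int_0^t\G\dd\tau\Big).
\]
Decrease $\kappa$ so that $C_1\kappa\,(2B(2N))^{\gamma+3}\le\frac12$. Then $E(t)+\frac12\int_0^t\G\dd\tau\le2N$ on $[0,T]$, and Lemma \ref{lem:v} improves the assumed bounds to $2/M\le v\le M/2$. The improved bounds hold at $t=0$, and $v$ is continuous in time with values in $L^\infty$. So they persist on $[0,T_*)$, and \eqref{bounded} follows.\qed

\section{Stability of Rarefaction Wave}

By Lemma \ref{lem:RW}, \eqref{P} holds with $a\ge0$ and $S=\mu a_\xi$. It remains to estimate $\int S\psi$ in \eqref{energy} without a pointwise bound on $v$.

\begin{Lemma}\label{lem:S}
For almost every $t<T_*$, we have $E'+\frac12\G\le C(1+t)^{-5/4}(1+E)$.
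\end{Lemma}

\begin{proof}
Let $I\subset\R_+$ be an interval of length $L$. By \eqref{coercive}, $\int_Iv\le C(L+E)$. Hence the Cauchy-Schwarz inequality gives
\[
\sup_I|\psi|\le L^{-1/2}\|\psi\|+\int_I|\psi_\xi|\le C(E/L)^{1/2}+C\,\G^{1/2}(L+E)^{1/2}.
\]
Take $L=(1+t)^{1/2}$ and recall that $\int|S|\le C/(1+t)$. By \eqref{energy} and Young's inequality,
\[
E'+\G\le\frac{C\|\psi\|_\infty}{1+t}\le\frac12\G+\frac{CE^{1/2}}{(1+t)^{5/4}}+\frac{C(L+E)}{(1+t)^2},
\]
which implies the claim.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Lemma \ref{lem:S} and Gronwall's inequality give \eqref{bounded}. The proof of Theorem \ref{T1} now applies from that point on. The convergence to $(v^r,u^r)$ follows from the last assertion of Lemma \ref{lem:RW}.
\end{proof}

\end{document}
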